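\documentclass[aps,prd,onecolumn,notitlepage,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\def\d{{\rm d}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\V{\mathcal{V}}
\def\LL{\mathbb{L}}

\begin{document}
\title{Nonlinear Tidal Deformation of Rotating Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Love numbers of rotating black holes are known to vanish at linear order, and at nonlinear orders when the tide is symmetric about the spin axis. We remove the assumption of axisymmetry. We show that a Kerr black hole acquires no Love numbers at second order in a general stationary tidal field, and none at any order when the tidal field is self-dual. By this we mean that the horizon-regular solution is, order by order, generated by polynomials in the radial coordinate, with neither a decaying tail nor a logarithm. The same holds, to all orders in a self-dual tide, for the Weyl scalar of a weak tide of the opposite duality. These results are exact in the spin and cover every multipole and azimuthal number. They follow from a single nonlinear equation for the deformed black hole, together with ladder operators that survive the deformation and exclude every resonance. At third order only one response channel and its complex conjugate remain, and the recently discovered cubic Love numbers of the Schwarzschild black hole must lie in them.
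\end{abstract}

\maketitle

\section{Introduction}

A basic question about black holes is whether a stationary tidal field can polarize them. In linear theory it cannot. The Love numbers, which measure the conservative part of the induced multipole moments, vanish for Schwarzschild black holes~\cite{BP,DN}. Reference~\cite{Chia} reached the same conclusion for Kerr black holes of any spin, and identified the imaginary response found in Ref.~\cite{LTC} as dissipation. This has since been confirmed in worldline effective field theory~\cite{CDI,IZ} and extended to Kerr--Newman black holes~\cite{KN}. General Relativity is nonlinear, however, and Ref.~\cite{Chia} left open what happens beyond linear order.

For non-rotating black holes the answer has turned out to be subtle. The Love numbers vanish at quadratic order~\cite{Riva,Iteanu}, and at all orders for axisymmetric electric tides~\cite{Gurlebeck,KR,CHSSW}. A symmetry argument for their complete vanishing was given under an analyticity assumption~\cite{PMP}, but non-axisymmetric tides were then found to induce nonzero Love numbers at cubic order~\cite{Bucciotti,Zhang,CubicSym}. For rotating black holes, the nonlinear results known to us all assume that the tide is symmetric about the spin axis~\cite{GKR,NLSym,KNall}. This is a serious restriction. The tide of a binary companion is generically not axisymmetric, and the Schwarzschild case shows that axisymmetry can hide a response.

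In this work, we treat non-axisymmetric tides on a Kerr black hole of arbitrary spin. We split the tidal field into its self-dual and anti-self-dual parts. For a tide of one duality we construct the deformed metric to all orders. We then solve the Teukolsky equation for the other duality on this deformed background. In both cases no tail is generated at any order. Together with their complex conjugates, the two results exhaust the second-order response to a real stationary tide.

Several of our tools are borrowed. Vacuum metrics with one half of the Weyl tensor of type D are governed by the $SU(\infty)$ Toda equation~\cite{PB,Tod}, and our potential is a variant of the hyperheavenly potential of Pleba\'nski and Robinson~\cite{PR}. Our ladder is modeled on the recursion operator of self-dual gravity~\cite{DM}, and on Kerr it is a relative of the spin ladder of Ref.~\cite{Ladder}. The induction is the $T^1$-lifting argument of deformation theory~\cite{Ran,Kawamata}, and a similar absence of obstructions is known for self-dual metrics on $S^2\times S^2$~\cite{LM}. What is new is a formulation in which the nonlinear Kerr problem is polynomial and regular at the horizon, and the proof that it has no resonances.

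\vskip 4pt
\textit{Notation and conventions.---} We set $G=c=1$ and use ingoing Kerr coordinates $\{v,r,\theta,\phi\}$ for a black hole of mass $M$ and spin parameter $|a|<M$. We write
\beq
x=r-M,\qquad \mu=\cos\theta,\qquad b=-ia,\qquad \sigma^2=M^2-a^2,\qquad \Delta=x^2-\sigma^2,\qquad \Sigma=r^2+a^2\mu^2 ,
\eeq
so that the horizons $r_\pm$ lie at $x=\pm\sigma$. We also use the complex combinations
\beq
z=x-b\mu,\qquad Z=z+M,\qquad N=M^2\mu,\qquad \zeta=e^{w}=\tan(\theta/2)\,e^{i\phi}. \label{eq:coords}
\eeq
The derivatives $\partial_z,\partial_N$ refer to the coordinates $(z,N,w)$, and $\partial_x,\partial_\mu$ to $(x,\mu,w)$. Thus $\partial_z=\partial_x$ and $M^2\partial_N=\partial_\mu+b\,\partial_x$. A ``polynomial'' is a polynomial in $x,\mu,\zeta$ and $1/\zeta$. Expansions in the tidal amplitude are formal power series, with finitely many multipoles at each order. A solution is ``regular'' if each order is smooth on the exterior and across the future horizon.

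\section{Nonlinear tides and responses}

A stationary tide is specified by electric and magnetic moments $\mathcal{E}_{\ell m}$ and $\mathcal{B}_{\ell m}$, with $\ell\ge2$ and $|m|\le\ell$. In the normalization of Ref.~\cite{Chia}, the Weyl scalar $\psi_4$ and its conjugate $\bar\psi_4$ depend at linear order on
\beq
\mathcal{M}^\pm_{\ell m}=\mathcal{E}_{\ell m}\pm\tfrac{i}{3}(\ell+1)\,\mathcal{B}_{\ell m},
\eeq
respectively. We call these the self-dual and anti-self-dual moments. For a real tide they are related by complex conjugation, but in perturbation theory they can be treated as independent. The metric is then a sum of terms of degree $(n_+,n_-)$ in $(\mathcal{M}^+,\mathcal{M}^-)$, and each term is sourced only by terms of lower degree. The terms of degree $(n,0)$ can therefore be found from a complex solution with $\mathcal{M}^-=0$, even when the physical tide is real.

We next state what it means for nonlinear Love numbers to vanish. At linear order, the stationary solution that is regular at the horizon is~\cite{Chia}
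\beq
(r-ia\mu)^4\,\psi_4\;\propto\;\Delta^2\;{}_2F_1\!\Big(2-\ell,\ \ell+3;\ 3+\frac{iam}{\sigma};\ \frac{r_+-r}{2\sigma}\Big)\,{}_{-2}Y_{\ell m}. \label{eq:linear}
\eeq
Its radial part is a polynomial, and its response is purely dissipative. Adding any multiple of the decaying solution would change the response and introduce a branch cut in the complex $r$ plane. At higher orders the lower orders act as a source, and the question is whether regularity at the horizon forces a non-polynomial tail. For Schwarzschild black holes this does not happen at second order, but it does at third, and that tail is the cubic Love number~\cite{Iteanu,Bucciotti,BucciottiParikh}. We adopt the same criterion: \textit{the Love numbers of a given order vanish if the regular solution is polynomial}. As (\ref{eq:linear}) shows, this does not exclude dissipation.

Our results are the following.

\vskip 2pt
\noindent\textit{I. Self-dual tides.} For any choice of $\mathcal{M}^+_{\ell m}$, with $\mathcal{M}^-=0$, the vacuum Einstein equations have a regular stationary solution to all orders. It is given by (\ref{eq:metric}) below, with a potential that is a polynomial at every order.

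\vskip 2pt
\noindent\textit{II. Opposite duality.} Add to this solution a regular linear perturbation whose Weyl scalar $\bar\psi_4$ is stationary. Then $\bar\psi_4$, normalized as in (\ref{eq:G}), is a polynomial at every order in $\mathcal{M}^+$.

\vskip 2pt
\noindent\textit{III. Real tides.} For a general real stationary tide, all second-order Love numbers vanish.

\section{Self-dual deformations of the Kerr black hole}

Given a function $H(z,N,w)$, define
\beq
P=H_N,\qquad A=1-zP_N,\qquad B=2H_z-zH_{zz},\qquad C=zP_z-P,\qquad \tilde Z=M+M^2P_N,
\eeq
where subscripts denote derivatives. Consider the stationary metric
\beq
\begin{aligned}
\d s^2&=-\Big(1-\frac{M}{Z}-\frac{M}{\tilde Z}\Big)\mathsf{e}^2+2\,\mathsf{e}\,(\d z-C\,\d w)-\frac{Z\tilde Z}{M^2}\,\d w\,(2\,\d N-B\,\d w),\\
\mathsf{e}&=\d(v-b\mu)+\big(N/M-MP_z-C\big)\,\d w .
\end{aligned}\label{eq:metric}
\eeq
We show in Appendix~\ref{app:toda} that it is Ricci-flat whenever
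\beq
\V[H]\equiv 2H_{Nw}+H_{zz}-z\big(H_{NN}H_{zz}-H_{Nz}^2\big)-2\big(H_NH_{Nz}-H_zH_{NN}\big)=0. \label{eq:V}
\eeq
The barred half of its Weyl tensor is then of type D, with $\bar\psi_2\propto M/Z^3$ and $\bar\psi_4=0$.

The Kerr black hole is the cubic solution
\beq
H_0=\tfrac16z^3-\tfrac12M^2z\,(1-\mu^2)-M^2b\,\big(\mu-\tfrac13\mu^3\big),
\eeq
for which
\beq
P=z\mu-b(1-\mu^2),\quad A=1-\frac{z(z+2b\mu)}{M^2},\quad B=-M^2(1-\mu^2),\quad C=b(1-\mu^2),\quad \tilde Z=r-ia\mu. \label{eq:kerr}
\eeq
Indeed, in this case $\mathsf{e}=\d v-a\sin^2\theta\,\d\phi$ and $\d z-C\,\d w=\d r-a\sin^2\theta\,\d\phi$, while the last term of (\ref{eq:metric}) is $\Sigma\,(\d\theta^2+\sin^2\theta\,\d\phi^2)$. This is the ingoing Kerr metric. The only denominators in (\ref{eq:metric}) are $Z$ and $\tilde Z$, so a polynomial deformation of $H_0$ is automatically smooth at the horizon and at the ergosurface.

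Setting $H=H_0+M^2\Phi$ turns (\ref{eq:V}) into the exact equation
\beq
\mathcal{L}\Phi+\mathcal{Q}[\Phi]=0, \label{eq:master}
\eeq
with
\begin{align}
\mathcal{L}&=\Delta\,\partial_x^2-2(x+b\,\partial_w)\,\partial_x+(1-\mu^2)\,\partial_\mu^2+2(\mu-\partial_w)\,\partial_\mu,\\
\mathcal{Q}&=(x-b\mu)\big(\Phi_{xx}\Phi_{\mu\mu}-\Phi_{x\mu}^2\big)+2\big(\Phi_\mu\Phi_{x\mu}-\Phi_x\Phi_{\mu\mu}\big)+2b\,\big(\Phi_\mu\Phi_{xx}-\Phi_x\Phi_{x\mu}\big).
\end{align}
The operator $\mathcal{L}$ is a stationary Teukolsky operator~\cite{Teukolsky}. Its modes are $p_{\ell m}(x)\,q_{\ell m}(\mu)\,\zeta^m$, where $p$ and $q$ are the monic polynomials of degree $\ell+2$ that solve
\beq
\Delta p''-2(x+bm)p'=(\ell-1)(\ell+2)\,p,\qquad (1-\mu^2)q''+2(\mu-m)q'=-(\ell-1)(\ell+2)\,q. \label{eq:odes}
\eeq
Here $q_{\ell m}\zeta^m\propto\sin^2\theta\,{}_{-2}Y_{\ell m}$, and the fourth derivative of $p_{\ell m}$ is proportional to the hypergeometric function in (\ref{eq:linear}). These modes span the linear self-dual tides (Appendix~\ref{app:modes}).

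Now expand $\Phi=\sum_{n\ge1}\epsilon^n\Phi_n$, with $\Phi_1$ a sum of modes. If the lower orders are polynomials, so is the source of $\Phi_n$. This alone does not make $\Phi_n$ a polynomial. Since
\beq
\mathcal{L}\big(p_{\ell'm}\,q_{\ell m}\,\zeta^m\big)=\big[\ell'(\ell'+1)-\ell(\ell+1)\big]\,p_{\ell'm}\,q_{\ell m}\,\zeta^m,
\eeq
any component of the source with $\ell'=\ell$ is resonant. The regular solution would then contain the $\ell$-derivative of the regular radial function, which has a logarithm at infinity and a non-terminating tail. This is how the cubic Love numbers of the Schwarzschild black hole arise~\cite{Bucciotti,Zhang,BucciottiParikh}.

It is instructive to see one resonance cancel by hand. For $\ell=m=2$ we have $q_{22}=(1+\mu)^4$ and $p_{22}=x^4-4bx^3+\cdots$. The second-order source involves $q_{44}=(1+\mu)^6$ and $q_{54}=(1+\mu)^6(\mu-\frac25)$:
\beq
\mathcal{Q}[\,p_{22}\,q_{22}\,\zeta^2]=\zeta^4\Big[q_{44}\big(-80x^7+448\,b\,x^6+\cdots\big)+q_{54}\big(80\,b\,x^6+\cdots\big)\Big].
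\eeq
The second bracket has degree six and cannot contain $p_{54}$. The first could contain $p_{44}$. However, $p_{54}=x^7-\frac{28}{5}b\,x^6+\cdots$, so this bracket equals $-80\,p_{54}$ up to terms of degree five. The resonant component therefore vanishes for every spin. We now show that such cancellations always occur.

\section{A ladder on the deformed black hole}

For any $H$, introduce the vector fields and functions
\beq
D_1=A\,\partial_z+C\,\partial_N,\qquad D_2=2\,\partial_w+C\,\partial_z+B\,\partial_N,\qquad a_1=-2P_N,\qquad a_2=2P_z,
\eeq
and write $D_i^{(k)}=D_i-k\,a_i$ for integer $k$. Differentiating (\ref{eq:V}) gives
\beq
\V_N=D_1P_z+D_2P_N,\qquad \V_z=D_1H_{zz}+D_2P_z+P_NH_{zz}-P_z^2 .
\eeq
Using these, together with $2P_w+AH_{zz}+2CP_z+BP_N=\V-z(P_NH_{zz}-P_z^2)$, we find
\beq
D_2A-D_1C=-z\V_N,\qquad D_2C-D_1B=z\V_z-\V,\qquad D_2a_1-D_1a_2=-2\V_N. \label{eq:flat}
\eeq
The first two expressions are the components of $[D_2,D_1]$. Hence $D_1^{(k)}$ and $D_2^{(k)}$ commute whenever $\V=0$.

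We also have $A_z+C_N=a_1$, $\;C_z+B_N=a_2$ and $\partial_za_1+\partial_Na_2=0$. It follows that the operator $\LL_k$ can be written in two ways,
\beq
\LL_k\equiv\partial_zD_1^{(k)}+\partial_ND_2^{(k)}=D_1^{(k-1)}\partial_z+D_2^{(k-1)}\partial_N. \label{eq:Lk}
\eeq
Comparison with (\ref{eq:V}) shows that $\LL_2$ is the linearization of $\V$ about $H$. On Kerr it equals $-\mathcal{L}/M^2$.

Suppose that $\V=0$, and that $F_k$ is a polynomial with $\LL_kF_k=0$. Consider the equations
\beq
\partial_NF_{k+1}=D_1^{(k)}F_k,\qquad \partial_zF_{k+1}=-D_2^{(k)}F_k. \label{eq:ladder}
\eeq
By the first form of (\ref{eq:Lk}) they are compatible. Integrating polynomials in $z$ and $N$, we obtain a polynomial $F_{k+1}$, unique up to a function of $\zeta$. By the second form,
\beq
\LL_{k+1}F_{k+1}=\big[D_2^{(k)},D_1^{(k)}\big]F_k=0 .
\eeq
The ladder (\ref{eq:ladder}) thus takes polynomial solutions at level $k$ to polynomial solutions at level $k+1$. Moreover, $\zeta^m$ solves $\LL_kF=0$ for every $k$ and every $H$, so it can be used as a seed on any background.

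On Kerr, the ladder reads
\beq
\partial_\mu F_{k+1}=-\big(\Delta\,\partial_x-2kx-2b\,\partial_w\big)F_k,\qquad \partial_xF_{k+1}=\big((1-\mu^2)\,\partial_\mu+2k\mu-2\,\partial_w\big)F_k .
\eeq
Differentiating (\ref{eq:odes}) $1-k$ times shows that it is solved, for $-\ell\le k\le2$, by
\beq
F_k=c_k\;p_{\ell m}^{(2-k)}\,q_{\ell m}^{(2-k)}\,\zeta^m,\qquad c_{k+1}=-(\ell-k)(\ell+k+1)\,c_k,\qquad c_2=1, \label{eq:kerrtower}
\eeq
where the superscripts count derivatives. None of the factors $(\ell-k)(\ell+k+1)$ with $-\ell\le k\le1$ vanishes, and $F_{-\ell}$ is a constant multiple of $\zeta^m$. Every tidal mode of the Kerr black hole therefore grows from a seed that remains an exact solution when the black hole is deformed.

\section{Tidal effects to all orders}

We must also ensure that the metric is smooth on the axis. Appendix~\ref{app:axis} defines a class of \textit{admissible} polynomials, which includes the modes, and establishes two facts. First, (\ref{eq:metric}) is smooth on the axis if $\Phi$ is admissible. Second, on an admissible background there is a fixed rule for the integration functions in (\ref{eq:ladder}) that makes $F_2$ admissible.

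Let $\Phi_1$ be any finite sum of modes. For a given $\Phi$, climb the ladder from the seeds of these modes, using (\ref{eq:kerrtower}) at order $\epsilon^0$ and the fixed rule at higher orders. Call the sum of the results $F_2=\sum_j\epsilon^jF_2^{(j)}$. Then $F_2^{(0)}=\Phi_1$, and $F_2^{(j)}$ depends only on $\Phi_1,\dots,\Phi_j$. We construct $\Phi$ by solving
\beq
\partial_\epsilon\Phi=F_2. \label{eq:flow}
\eeq

The proof is by induction, starting from Kerr at $n=0$. Suppose that $\Phi_1,\dots,\Phi_n$ are admissible, that $\V=\mathcal{O}(\epsilon^{n+1})$, and that (\ref{eq:flow}) holds up to $\mathcal{O}(\epsilon^n)$. By (\ref{eq:flat}), the ladder can be climbed modulo $\epsilon^{n+1}$. It yields an admissible $F_2$ with $\LL_2F_2=\mathcal{O}(\epsilon^{n+1})$. Define
\beq
\Phi_{n+1}=\frac{F_2^{(n)}}{n+1}.
\eeq
This is an admissible polynomial. Including it changes neither $\LL_2$ nor $F_2$ modulo $\epsilon^{n+1}$, and (\ref{eq:flow}) now holds up to $\mathcal{O}(\epsilon^{n+1})$. Therefore
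\beq
\partial_\epsilon\V=M^2\,\LL_2\,\partial_\epsilon\Phi=\mathcal{O}(\epsilon^{n+1}).
\eeq
Since $\V=0$ at $\epsilon=0$, we conclude that $\V=\mathcal{O}(\epsilon^{n+2})$. This closes the induction and proves result~I.

No other boundary condition is available that would restore a tail. If two regular stationary solutions first differ at order $\epsilon^n$, their difference at that order is a regular linear perturbation of Kerr. By (\ref{eq:linear}) and Wald's theorem~\cite{Wald}, it consists of a linear tide, a change of mass and angular momentum, and a gauge transformation. The only freedom is thus to redefine the coordinates, the black hole's parameters and the applied moments.

The solution has two further properties. First, at every order the metric is a rational function of $r$, with poles only where $\Sigma=0$. The same is then true of every polynomial curvature invariant, so none of them contains a logarithm. Second, when (\ref{eq:ladder}) is written in terms of $x$ and $\mu$, its coefficients are polynomials in $M^2$ and $a$. Hence so are the coefficients of $\Phi_n$, and $\Phi$ is unchanged under $M\to-M$ at fixed $x$ and fixed mode amplitudes. This is the rotating counterpart of the invariance on which the argument of Ref.~\cite{PMP} relies. In the self-dual sector it is a theorem, and needs no analyticity assumption.

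\section{From self-dual tides to real tides}

We now add a linear perturbation to the deformed black hole. The barred half of the background Weyl tensor is still of type D. The perturbation of its extreme component,
\beq
G=Z^2\,R^{\alpha\beta\gamma\delta}\,\mathsf{e}_\alpha\,\partial_\beta w\;\mathsf{e}_\gamma\,\partial_\delta w, \label{eq:G}
\eeq
is therefore gauge invariant. On Kerr, $G\propto Z^4\bar\psi_4/(\Delta\sin\theta)^2$ in the Kinnersley tetrad. We show in Appendix~\ref{app:teuk} that, when $G$ is stationary, it obeys
\beq
\LL_{-2}\,G=0 \label{eq:teuk}
\eeq
to all orders in $\epsilon$. The opposite duality is thus governed by another rung of the same ladder.

On Kerr, the radial exponents of (\ref{eq:teuk}) at the horizon are $0$ and $-2-iam/\sigma$, and only the first is regular. The regular solutions are then the functions $F_{-2}$ in (\ref{eq:kerrtower}), which reproduce the conjugate of (\ref{eq:linear}). By the ladder and Appendix~\ref{app:axis}, each extends to a regular polynomial solution on the deformed background. For $\ell=2$ the extension is simply $G=\zeta^m$, with no corrections at any order.

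Let $G$ be any regular stationary solution of (\ref{eq:teuk}). Subtract from it the extension of its $\epsilon^0$ term. The remainder starts at order $\epsilon$ with another regular solution on Kerr, whose extension we subtract in turn. Repeating this shows that $G$ is a polynomial at every order, which proves result~II.

Finally, consider a real stationary tide. At second order the perturbation has parts of degree $(2,0)$, $(0,2)$ and $(1,1)$. The first is polynomial by result~I, and the second is its complex conjugate. The mixed part can be viewed as an anti-self-dual perturbation of the self-dually deformed black hole, so its $\bar\psi_4$ is polynomial by result~II. Exchanging the two dualities gives the same statement for its $\psi_4$, in the coordinates adapted to the conjugate background. Neither half of the Weyl tensor has a tail, which proves result~III.\footnote{The mixed part contains the tidal torque, so its metric may grow linearly in $v$ as the black hole spins down. The growing term is a perturbation towards another Kerr metric, for which $G=0$. It does not affect the stationarity of $G$.}

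\section{Conclusions}

We have shown that the Love numbers of Kerr black holes vanish at second order for all stationary tides, and at all orders for self-dual tides. Neither result assumes axisymmetry or slow rotation. Including complex conjugates, we have controlled $\psi_4$ at degrees $(n,0)$, $(0,n)$ and $(1,n)$ for every $n$. At third order this leaves only the part of $\psi_4$ of degree $(2,1)$, and its conjugate. The cubic Love numbers of the Schwarzschild black hole must lie there. Selection rules for non-rotating black holes are also the subject of Refs.~\cite{PMP,CubicSym}; our contribution is the case of nonzero spin.

The scope of these statements should be kept in mind. They hold order by order, and we have not addressed convergence. In the mixed sector we have determined the Weyl scalars but not the metric. We have used the absence of tails as the criterion for vanishing Love numbers, and have not matched onto a worldline action, whose spin-dependent contact terms depend on a choice of scheme. The natural next step is to compute the remaining cubic channel at finite spin, where we expect the Schwarzschild resonance to persist.

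\appendix

\section{The vacuum equation}\label{app:toda}

We use the following result of Refs.~\cite{PB,Tod}. Let $u(z,w,\tilde w)$ solve the Toda equation
\beq
4u_{w\tilde w}+(e^u)_{zz}=0, \label{eq:toda}
\eeq
and set $W=Z(Zu_z-2)/2M$. Let $E=\d v'+y\,\d w$, where
\beq
\partial'_zy=-2\,\partial'_wW,\qquad \partial'_{\tilde w}y=\tfrac12Z^2\,\partial'_z\big(We^u/Z^2\big). \label{eq:y}
\eeq
Here $\partial'$, and all subscripts on $u$, refer to the coordinates $(z,w,\tilde w)$. Then
\beq
\d s^2=2E\,\d z-W^{-1}E^2+We^u\,\d w\,\d\tilde w \label{eq:tod}
\eeq
is Ricci-flat, and one half of its Weyl tensor is of type D with eigenvalues proportional to $M/Z^3$. Furthermore, $\hat g=g/Z^2$ is K\"ahler, with holomorphic coordinates $v'$ and $w$. This is the metric of Sec.~2 of Ref.~\cite{Tod}, whose $z$, $c_1$ and $\d t+\omega$ are our $Z$, $-M$ and $i(E-W\d z)$. The statement is a local differential identity, so it also holds for complex fields and for formal series.

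Now let $\V[H]=0$, and work where $A\neq0$. The one-form
\beq
\alpha=2(A\,\d N-C\,\d z)+(C^2-AB)\,\d w
\eeq
annihilates the commuting vector fields $D_1$ and $D_2$. By Frobenius' theorem, $\alpha=e^u\d\tilde w$ locally, for some $u$ and $\tilde w$. In the coordinates $(z,w,\tilde w)$,
\beq
D_1=A\,\partial'_z,\qquad D_2=2\partial'_w+C\,\partial'_z,\qquad \partial_N=2Ae^{-u}\partial'_{\tilde w},\qquad \partial_z=\partial'_z-2Ce^{-u}\partial'_{\tilde w}. \label{eq:dict}
\eeq
Evaluating $\d\alpha=\d u\wedge\alpha$ on $(D_i,\partial_N)$, and using $D_2A=D_1C$, gives $D_iu=a_i$. That is, $u_z=-2P_N/A$ and $u_w=P_z+CP_N/A$. With (\ref{eq:dict}), these imply
\beq
\partial'_zP=u_w,\qquad 4\,\partial'_{\tilde w}P=-(e^u)_z,\qquad \partial'_zN=zu_w-P,\qquad 4\,\partial'_{\tilde w}N=e^u(2-zu_z). \label{eq:first}
\eeq
Cross-differentiating the first two relations gives (\ref{eq:toda}).

From the expression for $u_z$ we obtain $W=-Z\tilde Z/(M^2A)$, or equivalently $W^{-1}=1-M/Z-M/\tilde Z$. Next, take $v'=v-b\mu$ and
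\beq
y=\frac{N+(Z+M)P-Z^2u_w}{M}=\frac{N}{M}-MP_z-C+WC .
\eeq
The first form satisfies (\ref{eq:y}), by (\ref{eq:first}) and (\ref{eq:toda}). The second shows that $E=\mathsf{e}+WC\,\d w$. Substituting this and $e^u\d\tilde w=\alpha$ into (\ref{eq:tod}), all poles at $A=0$ cancel and we recover (\ref{eq:metric}). Ricci flatness extends to $A=0$ by continuity.

\section{The linear modes}\label{app:modes}

A mode of $\mathcal{L}$ has $\bar\psi_4=0$, so it carries no anti-self-dual tide. To identify its self-dual moments, note that $Z$ is a curvature invariant and that $g_{vv}=-1+M/Z+M/\tilde Z$. Hence $\tilde Z$ is a scalar. Its squared gradient in the three-metric $\d z^2+\alpha\,\d w$ is
\beq
|\nabla\tilde Z|^2=\tilde Z_z^2+A^{-1}\,\tilde Z_N\big(2C\tilde Z_z+B\tilde Z_N+2\tilde Z_w\big).
\eeq
This equals one on Kerr, so its linear perturbation is gauge invariant. Since $\delta\tilde Z=(\partial_\mu+b\,\partial_x)^2\Phi$, a mode gives
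\beq
\delta|\nabla\tilde Z|^2=2(\ell+2)\,r^{\ell+1}\,q''_{\ell m}\,\zeta^m+\mathcal{O}(r^\ell),\qquad q''_{\ell m}\,\zeta^m\propto Y_{\ell m}.
\eeq
This is the signature of a tidal potential $\delta g_{vv}\simeq-Mr^\ell q''_{\ell m}\zeta^m$, whose highest multipole is $\ell$. The map from mode amplitudes to the moments $\mathcal{M}^+_{\ell m}$ is therefore triangular with nonzero diagonal, and the modes span all self-dual tides.

\section{Regularity on the axis}\label{app:axis}

Expand a polynomial $f$ in the monomials $x^n(1\mp\mu)^j\zeta^m$, and assign each the weight $j\pm m$. The upper sign refers to the north pole and the lower sign to the south pole. We write $\nu(f)\ge k$ if all monomials have weight at least $k$ in both expansions. Weights add under multiplication. They are not lowered by $\partial_x$ or $\partial_w$, and are lowered by at most one by $\partial_\mu$ or $\partial_N$.

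If $\nu(f)\ge k$, then $f/\zeta^{\pm k}$ is a polynomial in $x$, $\zeta^{\pm1}$ and $(1\mp\mu)\zeta^{\mp1}=\sin\theta\,e^{\mp i\phi}$. These functions are smooth at the corresponding pole, so $f\,(\d w)^k$ is smooth on the whole sphere. The modes have $\nu\ge2$, and the functions (\ref{eq:kerrtower}) have $\nu(F_k)\ge k$.

We call $\Phi$ \textit{admissible} if $\nu(\Phi_x)\ge2$ and $\nu(\Phi_\mu)\ge1$. The deviations from the Kerr values (\ref{eq:kerr}) then satisfy
\beq
\nu(\delta A),\ \nu(\delta\tilde Z),\ \nu(\delta a_1)\ge0,\qquad \nu(\delta C),\ \nu(\delta a_2)\ge1,\qquad \nu(\delta B)\ge2. \label{eq:weights}
\eeq
In (\ref{eq:metric}), $\delta C$ and $\delta P_z=\delta a_2/2$ multiply $\d w$, while $\delta B$ multiplies $\d w^2$. The metric is therefore smooth on the axis.

We now follow the weights up the ladder. By (\ref{eq:kerr}) and (\ref{eq:weights}), $D_1^{(k)}$ does not lower weights, and $\delta D_2^{(k)}$ raises them by at least one. The Kerr part of $D_2^{(k)}$ is $2\partial_w-(1-\mu^2)\partial_\mu-2k\mu$. It multiplies a monomial by $\pm2(j\pm m-k)$, up to terms of higher weight. Hence $\nu(F_k)\ge k$ implies
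\beq
\nu(\partial_xF_{k+1})\ge k+1,\qquad \nu(\partial_\mu F_{k+1})\ge k. \label{eq:step}
\eeq
The only monomials that can violate $\nu(F_{k+1})\ge k+1$ are thus the pure powers $\zeta^m$, with $m\le k$ at the north pole and $m\ge-k$ at the south pole.

Our rule for the integration function, at each positive order in $\epsilon$, is to remove the pure power $\zeta^m$ from the north expansion if $m\le0$, and from the south expansion if $m>0$. For $k\le-1$ this removes every violation, so $\nu(F_k)\ge k$ for all $k\le0$. This includes the level $k=-2$ needed for result~II.

For $k=0$ one violation could remain, namely the constant term at the south pole. Let $\langle\,\cdot\,\rangle$ denote the coefficient of $\zeta^0$. By (\ref{eq:step}), $\langle F_1\rangle$ is independent of $x$ at each pole, so it suffices to show that its two values agree. Using (\ref{eq:ladder}) twice,
\beq
\partial_NF_1=A\,\partial_zF_0+C\,\partial_NF_0=\big[C(D_1+a_1)-A(D_2+a_2)\big]F_{-1}
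=\partial_N\big[(C^2-AB)F_{-1}\big]-2\,\partial_w\big[AF_{-1}\big].
\eeq
In the last step the undifferentiated terms match because $D_2A=D_1C$. Integrating over $N$ at fixed $z$ gives
\beq
\big[\langle F_1\rangle\big]_{\mu=-1}^{\mu=1}=\big[\langle(C^2-AB)F_{-1}\rangle\big]_{\mu=-1}^{\mu=1}.
\eeq
The Kerr value of $B$ vanishes at $\mu=\pm1$. The remaining part, $(C^2-A\,\delta B)F_{-1}$, has $\nu\ge1$, so its $\zeta^0$ coefficient also vanishes there. The two values agree, and $\nu(F_1)\ge1$.

Finally, (\ref{eq:step}) with $k=1$ is precisely the statement that $F_2$ is admissible. All of these steps hold modulo $\epsilon^{n+1}$ if $\V=\mathcal{O}(\epsilon^{n+1})$.

\section{The Teukolsky equation on the deformed background}\label{app:teuk}

The decoupling of the Teukolsky equation is a consequence of the conformally K\"ahler structure~\cite{Araneda,GKS}. We need its explicit stationary form. Let $Z^2\hat g$ be Ricci-flat, and let $s$ be the scalar curvature of $\hat g$. Let $\mathcal{W}$ be one half of the Weyl tensor of $\hat g$, viewed as an endomorphism of two-forms. Then~\cite{Derdzinski,LeBrun}
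\beq
\nabla^*\nabla(Z\mathcal{W})+\tfrac12s\,Z\mathcal{W}-6Z\mathcal{W}^2+2Z\,{\rm tr}(\mathcal{W}^2)\,\mathbb{I}=0. \label{eq:weitz}
\eeq
On our background $\hat g$ is K\"ahler and $s=12M/Z$. The barred half $\mathcal{W}$ has eigenvalues $(s/6,-s/12,-s/12)$, the first belonging to the K\"ahler form.

We linearize (\ref{eq:weitz}) at fixed $Z$, in a frame aligned with the first eigenform, and project onto an extreme component $\varphi$ of $Z\,\delta\mathcal{W}$. The diagonal part of $\mathcal{W}$ contributes to this projection of $\nabla^*\nabla(Z\mathcal{W})$ only through terms quadratic in the derivative of the eigenform. These drop out because the background is K\"ahler. The algebraic terms give $(\frac12+1)s\varphi$, so that $\nabla^*\nabla\varphi+\frac32s\varphi=0$.

Write $\varphi=F\,(\partial_{v'}\wedge\partial_w)^{\otimes2}$. Restoring the conformal weights gives $F\propto Z^5G$, with $G$ defined in (\ref{eq:G}). On this line bundle,
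\beq
\nabla^*\nabla=-2\,\hat g^{j\bar k}\big(\partial_j+2\,\partial_j\lambda\big)\partial_{\bar k}+s,\qquad \lambda=\log\det\hat g_{j\bar k}=u-4\log Z+{\rm const}.
\eeq
For stationary $F$, the metric (\ref{eq:tod}) turns the equation into
\beq
\Big[\partial_z'^2+\Big(3u_z-\frac{10}{Z}\Big)\partial'_z+4e^{-u}\big(\partial'_w+2u_w\big)\partial'_{\tilde w}-\frac{15(Zu_z-2)}{Z^2}\Big]F=0.
\eeq
Substituting $F=Z^5G$ removes all explicit dependence on $Z$:
\beq
\Big[\partial_z'^2+3u_z\,\partial'_z+4e^{-u}\big(\partial'_w+2u_w\big)\partial'_{\tilde w}\Big]G=0. \label{eq:Gtoda}
\eeq
On the other hand, inserting (\ref{eq:dict}) and $a_i=D_iu$ into the second form of (\ref{eq:Lk}), and using $D_2A=D_1C$, gives
\beq
\LL_k=A\Big[\partial_z'^2+(1-k)\,u_z\,\partial'_z+4e^{-u}\big(\partial'_w-k\,u_w\big)\partial'_{\tilde w}\Big].
\eeq
Equation (\ref{eq:Gtoda}) is therefore $\LL_{-2}G=0$.

\end{document}
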